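\documentclass{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Pp}{\mathbf{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[Diffusion exit in the Levinson case]{A Short Proof of the Scaling Limit for Diffusion Exit in the Levinson Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dynamical system with an orbit crossing a hypersurface transversally is perturbed by small white noise, a small drift, and a small random shift of the initial point. Almada Monter and Bakhtin found the joint scaling limit of the time and place at which the perturbed process hits the hypersurface. We give a short proof of their theorem. We pull the diffusion back by the unperturbed flow and show that, with high probability, its exit time and exit point are exactly those of the deterministic orbit issued from one random point. The asymptotics of this point are read off from It\^o's formula.
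\end{abstract}

\maketitle

\section{Introduction}

When small noise is added to a dynamical system, the time and place of exit from a domain become random, and their asymptotics are a classical subject, see~\cite{FW}. The most basic situation is the Levinson case, in which the unperturbed orbit reaches the boundary in finite time and crosses it transversally. For this case, Almada Monter and Bakhtin~\cite{AB} obtained a joint scaling limit for the exit time and exit point, allowing the noise, the drift perturbation and the initial condition to have different scales. Such statements serve to pass from one domain to the next in noisy heteroclinic networks~\cite{nhn}, and to study diffusions conditioned on rare exits~\cite{AB},\cite{BS}.

The proofs known to us have two stages. First, the rescaled difference between the process and the orbit is approximated, uniformly in time, by the solution of a linear equation. This takes an a priori bound on the difference to control the nonlinear remainder. Second, the hitting time is located and the process is expanded around it. This is the scheme of~\cite{AB} (see also~\cite{thesis}), of the multiscale version in~\cite{AS}, and of the classical results in~\cite[Chapter 2]{FW} and, for Markov chains, in~\cite[Section 11.4]{EK}.

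In this note the two stages are replaced by two exact identities for the diffusion pulled back by the unperturbed flow. One is It\^o's formula, from which the unperturbed drift cancels, so that there is no equation to linearize. The other expresses the exit time and exit point as a fixed smooth function of the stopped pulled-back process. It then remains to find the limit of a single random vector, and the It\^o isometry suffices for that. We need no convergence in path space, no Gronwall or maximal inequality for the diffusion, no Markov property and no intermediate scales. Early and late exits are treated together.

The ingredients are old. Pulling back by the flow is the nonlinear variation of constants of Alekseev~\cite{Alekseev} and Gr\"obner~\cite{Groebner}; see~\cite{HHJM} for stochastic versions. The smooth function just mentioned is the Poincar\'e map together with its time of flight. A related device, It\^o's formula for the isochron map, is used for noisy limit cycles in~\cite{GPS}. Our contribution is only the way these tools are combined, through identity~\eqref{eq:exact} below, which we have not seen used for this problem.

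Section~\ref{sec:main} contains the setting and the theorem. In Section~\ref{sec:proof} we derive the theorem from two lemmas, and these are proved in Section~\ref{sec:lemmas}.

\section{Main result}\label{sec:main}

Let $b$ be a bounded $C^2$ vector field on $\R^d$, and let $(S^t)_{t\in\R}$ be its flow. Fix $x_0\in\R^d$ and define $\Phi$ by
\[
\frac{d}{dt}\Phi(t)=Db(S^tx_0)\Phi(t),\quad \Phi(0)=I.
\]
We recall from ODE theory that $(t,x)\mapsto S^tx$ is $C^2$ and that $\Phi(t)$ is the derivative of $S^t$ at $x_0$, see~\cite[Chapter V]{Hartman}.

For $\eps>0$, let $X_\eps$ solve the It\^o equation
\begin{align*}
dX_\eps(t)&=\bigl(b(X_\eps(t))+\eps^{\alpha_1}\Psi_\eps(X_\eps(t))\bigr)dt+\eps\sigma(X_\eps(t))dW(t),\\
X_\eps(0)&=x_0+\eps^{\alpha_2}\xi_\eps.
\end{align*}
Here $\alpha_1,\alpha_2>0$, $W$ is a standard $d$-dimensional Wiener process, and $\sigma:\R^d\to\R^{d\times d}$ is bounded and $C^2$. The Lipschitz vector fields $\Psi_\eps$ converge uniformly, as $\eps\to0$, to a Lipschitz field $\Psi_0$. The random vectors $\xi_\eps$ are independent of $W$ and converge in distribution to $\xi_0$, which is also taken independent of $W$.

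Let $M\subset\R^d$ be a $C^2$ hypersurface, and set
\[
\tau_\eps=\inf\{t\ge0:X_\eps(t)\in M\}.
\]
The geometric assumption is that, for some $T\in(0,\infty)$,
\begin{equation}\label{eq:levinson}
S^tx_0\notin\overline M\ \text{ for } 0\le t<T,\qquad z:=S^Tx_0\in M,\qquad b(z)\notin T_zM.
\end{equation}
By the last condition, every $v\in\R^d$ can be written in a unique way as
\begin{equation}\label{eq:projections}
v=(\pi_bv)\,b(z)+\pi_Mv,\qquad \pi_bv\in\R,\quad \pi_Mv\in T_zM.
\end{equation}

In the absence of $\Psi_\eps$ and $\xi_\eps$, the convergence of the exit point to $z$ goes back to Levinson~\cite{Levinson}, and the first correction is given in~\cite[Chapter 2, Theorem 2.3]{FW}. The general statement is Theorem~1 of~\cite{AB}.

\begin{theorem}[Almada Monter and Bakhtin]\label{thm:main}
Put $\alpha=\alpha_1\wedge\alpha_2\wedge1$ and
\begin{align*}
\phi_0(T)=\Phi(T)\Bigl(\one_{\{\alpha_2=\alpha\}}\xi_0
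&+\one_{\{\alpha_1=\alpha\}}\int_0^T\Phi(s)^{-1}\Psi_0(S^sx_0)\,ds\\
&+\one_{\{1=\alpha\}}\int_0^T\Phi(s)^{-1}\sigma(S^sx_0)\,dW(s)\Bigr).
\end{align*}
As $\eps\to0$,
\[
\eps^{-\alpha}\bigl(\tau_\eps-T,\,X_\eps(\tau_\eps)-z\bigr)\to\bigl(-\pi_b\phi_0(T),\,\pi_M\phi_0(T)\bigr)
\]
in distribution. The convergence holds in probability if $\xi_\eps\to\xi_0$ in probability or if $\alpha_2>\alpha$.
\end{theorem}

On the event $\{\tau_\eps=\infty\}$, whose probability tends to $0$, the left-hand side may be defined arbitrarily.

\begin{remark}\rm
For closed $M$, the first condition in~\eqref{eq:levinson} just says that $T$ is the first time $t\ge0$ at which the orbit is in $M$. The condition is tacit in~\cite{AB}, where the proof bounds from below the distance between $M$ and the arcs $\{S^tx_0:0\le t\le T-\delta\}$. It cannot be omitted. For example, if $X_\eps(t)=(t,\eps W_2(t))$ and $M=(\{2\}\times\R)\cup(\{1\}\times(0,\infty))$, then $T=2$ but $\Pp\{\tau_\eps=1\}=1/2$.
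\end{remark}

\begin{remark}\rm
Once a solution $X_\eps$ is given, the proof uses only continuity of $\sigma$ and $\Psi_0$, locally uniform convergence of $\Psi_\eps$, and $C^1$ smoothness of $M$. Both derivatives of $b$ are used, to apply It\^o's formula to the flow.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

At time $t$, the diffusion sits on the deterministic orbit that started at time $0$ from
\[
Y_\eps(t)=S^{-t}X_\eps(t).
\]
The idea is to follow this starting point instead of the diffusion. It is moved by the perturbation alone, so it stays near $x_0$, and the diffusion hits $M$ when the orbit it currently sits on does.

We use two lemmas, whose proofs are deferred to Section~\ref{sec:lemmas}. The first is the standard description of the deterministic exit time and exit point,
\[
\theta(y)=\inf\{t\ge0:S^ty\in M\},\qquad H(y)=\bigl(\theta(y),S^{\theta(y)}y\bigr).
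\]

\begin{lemma}\label{lem:exit-map}
There is an open ball $V$ centered at $x_0$ on which $0<\theta<2T$ and $H$ is a $C^1$ map with values in $\R\times M$. Moreover, $H(x_0)=(T,z)$ and
\[
DH(x_0)v=\bigl(-\pi_b\Phi(T)v,\,\pi_M\Phi(T)v\bigr),\quad v\in\R^d.
\]
\end{lemma}

Let $\nu_\eps$ be the first time $t\ge0$ at which the continuous process $(t,Y_\eps(t))$ is outside the open set $\{(t,y):y\in V,\ t<\theta(y)\}$. This is a stopping time, and $\nu_\eps\le2T$. We claim that
\begin{equation}\label{eq:exact}
\tau_\eps=\nu_\eps\quad\text{and}\quad\bigl(\tau_\eps,X_\eps(\tau_\eps)\bigr)=H\bigl(Y_\eps(\nu_\eps)\bigr)\quad\text{on }\ \Omega_\eps:=\{Y_\eps(\nu_\eps)\in V\}.
\end{equation}
Indeed, for $t<\nu_\eps$ we have $t<\theta(Y_\eps(t))$, so $X_\eps(t)=S^tY_\eps(t)\notin M$. On $\Omega_\eps$, the definition of $\nu_\eps$ forces $\nu_\eps\ge\theta(Y_\eps(\nu_\eps))>0$, and letting $t\uparrow\nu_\eps$ shows that $\nu_\eps=\theta(Y_\eps(\nu_\eps))$. Hence $(\nu_\eps,X_\eps(\nu_\eps))=H(Y_\eps(\nu_\eps))\in\R\times M$, which proves~\eqref{eq:exact}.

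\begin{lemma}\label{lem:start}
As $\eps\to0$, we have $\Pp(\Omega_\eps)\to1$ and
\[
\eta_\eps:=\eps^{-\alpha}\bigl(Y_\eps(\nu_\eps)-x_0\bigr)\to\Phi(T)^{-1}\phi_0(T)
\]
in distribution. If $\xi_\eps\to\xi_0$ in probability or $\alpha_2>\alpha$, then $\eta_\eps$ converges to this limit in probability.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:exact} and the differentiability of $H$ at $x_0$, on $\Omega_\eps$ we have
\begin{align*}
\eps^{-\alpha}\bigl(\tau_\eps-T,X_\eps(\tau_\eps)-z\bigr)&=\eps^{-\alpha}\bigl(H(x_0+\eps^\alpha\eta_\eps)-H(x_0)\bigr)\\
&=DH(x_0)\eta_\eps+|\eta_\eps|\,r(\eps^\alpha\eta_\eps),
\end{align*}
where $r(v)\to r(0)=0$ as $v\to0$. Since $\eta_\eps$ converges in distribution, the last term tends to $0$ in probability. Lemma~\ref{lem:start} and the formula for $DH(x_0)$ now give both assertions.
\end{proof}

\section{Proof of Lemmas~\ref{lem:exit-map} and~\ref{lem:start}}\label{sec:lemmas}

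\begin{proof}[Proof of Lemma~\ref{lem:exit-map}]
Near $z$, write $M=\{g=0\}$ with $g\in C^1$ and $\ker Dg(z)=T_zM$. At $(T,x_0)$, the function $(t,y)\mapsto g(S^ty)$ vanishes and has $t$-derivative $Dg(z)b(z)\ne0$. By the implicit function theorem, there are $\delta\in(0,T)$ and an open ball $V$ centered at $x_0$ such that, for each $y\in V$, exactly one $t\in(T-\delta,T+\delta)$ satisfies $S^ty\in M$, and this $t$ is a $C^1$ function of $y$. The compact arc $\{S^tx_0:0\le t\le T-\delta\}$ misses $\overline M$, so after shrinking $V$ the same is true for the arcs issued from all $y\in V$. Thus the time just found is $\theta(y)$.

The derivative of $y\mapsto S^{\theta(y)}y$ at $x_0$ in a direction $v$ is
\[
w=\Phi(T)v+\bigl(D\theta(x_0)v\bigr)b(z),
\]
and $w\in T_zM$ because the map takes values in $M$. Comparing with~\eqref{eq:projections}, we get $D\theta(x_0)v=-\pi_b\Phi(T)v$ and $w=\pi_M\Phi(T)v$.
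\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Let $F(t,x)=S^{-t}x$ and $J=D_xF$. Differentiating $F(t,S^ty)=y$ in $t$ and in $y$ gives
\[
\partial_tF+Jb=0,\qquad J(t,S^tx_0)=\Phi(t)^{-1}.
\]
By the first identity, $b$ cancels from It\^o's formula for $Y_\eps(t)=F(t,X_\eps(t))$:
\begin{equation}\label{eq:ito}
Y_\eps(t\wedge\nu_\eps)-x_0=\eps^{\alpha_2}\xi_\eps+\eps^{\alpha_1}\int_0^tf_\eps\,ds+\eps\int_0^th_\eps\,dW+\eps^2\int_0^tq_\eps\,ds,
\end{equation}
where
\[
(f_\eps,h_\eps,q_\eps)(s)=\one_{\{s<\nu_\eps\}}\Bigl(J\Psi_\eps,\ J\sigma,\ \tfrac12\sum_{i,j}(\sigma\sigma^*)_{ij}\,\partial_{x_i}\partial_{x_j}F\Bigr)(s,X_\eps(s)).
\]
For $s<\nu_\eps$, the point $(s,X_\eps(s))$ lies in the compact set $\{(t,S^ty):0\le t\le2T,\ y\in\overline V\}$. So $f_\eps,h_\eps,q_\eps$ are bounded by one deterministic constant for all small $\eps$, and the three integrals in~\eqref{eq:ito} are bounded in $L^2(\Pp)$. Therefore, for each fixed $t$,
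\begin{equation}\label{eq:lln}
Y_\eps(t\wedge\nu_\eps)\to x_0\quad\text{in probability}.
\end{equation}
Taking $t=2T$, we see that $\Pp(\Omega_\eps)\to1$ and, by~\eqref{eq:exact}, that $\nu_\eps\to\theta(x_0)=T$ in probability.

We feed this back into~\eqref{eq:ito}. Since $X_\eps(s)=S^sY_\eps(s)$, it follows from~\eqref{eq:lln} and $\nu_\eps\to T$ that, for each $s\ne T$,
\begin{align*}
f_\eps(s)&\to f(s):=\one_{\{s<T\}}\Phi(s)^{-1}\Psi_0(S^sx_0),\\
h_\eps(s)&\to h(s):=\one_{\{s<T\}}\Phi(s)^{-1}\sigma(S^sx_0)
\end{align*}
in probability. By bounded convergence, both limits also hold in $L^2(ds\times d\Pp)$ over $[0,2T]$. By the It\^o isometry, $\int_0^{2T}h_\eps\,dW\to\int_0^Th\,dW$ in $L^2(\Pp)$, and likewise $\int_0^{2T}f_\eps\,ds\to\int_0^Tf\,ds$. Dividing~\eqref{eq:ito} with $t=2T$ by $\eps^\alpha$, we obtain
\[
\eta_\eps=\one_{\{\alpha_2=\alpha\}}\xi_\eps+\one_{\{\alpha_1=\alpha\}}\int_0^Tf\,ds+\one_{\{1=\alpha\}}\int_0^Th\,dW+\rho_\eps,
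\]
with $\rho_\eps\to0$ in probability. The two integrals do not depend on $\eps$ and are independent of $\xi_\eps$, so $\eta_\eps\to\Phi(T)^{-1}\phi_0(T)$ in distribution. If $\xi_\eps\to\xi_0$ in probability, or if $\alpha_2>\alpha$ and the first term is absent, the same formula gives convergence in probability.
\end{proof}

\end{document}
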